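\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\operatorname{ptr}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gm}{\g\text{-}\operatorname{Mod}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Harm}{\operatorname{Harm}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{defi}[prop]{\bf Definition}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{theo}{\bf Theorem}

\begin{document}
\title[Modified supertraces]{Modified supertraces for the simple Lie
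superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all simple Lie superalgebras for which every simple module generates
an ideal with a non-zero modified supertrace. The only obstruction is the
existence of a simple module with an odd invariant bilinear form. It occurs
for the two strange series and for the Cartan series in an odd number of
variables, and nowhere else. The main step is the construction of modified
supertraces for Lie superalgebras of Cartan type, whose even part is not
reductive. As an application we show that the simple modules of $W(n)$
generate a continuum of incomparable ideals, each with its own trace.
\end{abstract}

\maketitle

\section*{Introduction}

Most simple modules of a simple Lie superalgebra have superdimension zero, and
the supertrace then vanishes on the whole ideal that such a module generates.
Geer and Patureau-Mirand \cite{GP} showed that for typical modules of type~I
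the supertrace has a non-zero replacement. Following \cite{GPT,GKP1}, a simple
module for which such a replacement exists is called \emph{ambidextrous}.
Geer, Kujawa and Patureau-Mirand treated typical modules algebraically
\cite{GKP2} and formulated a generalized Kac--Wakimoto conjecture for atypical
ones \cite{GKP1}. It was proved by Serganova \cite{Se2} for $\gl(m|n)$ and by
Kujawa \cite{Ku} for $\osp(m|2n)$. Together with work on the exceptional
superalgebras \cite{Ge,Ma}, these results show that all simple modules of a
basic classical Lie superalgebra are ambidextrous.

Here we decide whether the same is true for each of the remaining superalgebras
in Kac's classification. For the Cartan series $W(n)$, $S(n)$, $\St(n)$ and
$H(n)$ the answer depends on the parity of $n$: it is true for even $n$ and
false for odd $n$. It is also false for the strange series. In each negative
case the failure comes from a simple module with an odd invariant bilinear
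form. For $W(n)$ with $n\geq4$ and for $H(n)$ we prove more precisely that
these are the only simple modules which are not ambidextrous. We do not obtain
such a module-by-module classification for the strange series, for $W(3)$, or
for $S(n)$ with $n$ odd.

The earlier proofs use projective modules, central characters or quantization,
and we proceed differently. If $L$ is not ambidextrous, then $\End_\CC(L)$ has
an isotropic submodule on which the supertrace is non-zero. If $L$ is a module
of tensor fields, this submodule contains the Berezin integral. Consequently
the Berezin integral is orthogonal to all its transforms under changes of
coordinates. For even $n$ we choose a change of coordinates which turns this
pairing into a sum of squares. For odd $n$ we show that the vanishing of the
pairing forces the highest weight to be self-dual.

\section{Preliminaries}

All Lie superalgebras and modules are complex and finite-dimensional. We write
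$\Pi$ for the change of parity. By \cite{K1}, a simple Lie superalgebra is
either a Lie algebra, or basic classical, or a member of one of the strange
series $P(n)$ and $Q(n)$ with $n\geq2$, or of Cartan type.

\subsection{Lie superalgebras of Cartan type}
Let $\Lambda$ be the Grassmann algebra on $\xi_1,\dots,\xi_n$, and let
$\partial_i$ be the derivative with respect to $\xi_i$. The Berezin integral
$\int u$ is the coefficient of $\xi_1\cdots\xi_n$ in $u\in\Lambda$.

The Lie superalgebra $W(n)$ consists of the derivations
$X=\sum_b f_b\partial_b$ of $\Lambda$. It is $\ZZ$-graded by $\deg\xi_i=1$.
Its component of degree zero is $\gl(n)$, with basis $E_{ab}=\xi_a\partial_b$.
The \emph{Jacobian} of a homogeneous $X$ is
$$J(X)=(-1)^{\overline X}\sum_{a,b}\partial_af_b\otimes E_{ab}
\in\Lambda\otimes\gl(n).$$
The other three series are the following subalgebras of $W(n)$.
\begin{itemize}
\item $S(n)$ consists of the $X$ with $J(X)\in\Lambda\otimes\sll(n)$. Such
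fields satisfy $\int X(u)=0$ for all $u\in\Lambda$.
\item For even $n$, $\St(n)$ is spanned by $S(n)_{\geq0}$ and the fields
$(1+\xi_1\cdots\xi_n)\partial_i$.
\item $H(n)\subset S(n)$ is spanned by the fields
$X_f=\sum_i(\partial_if)\partial_i$, where $f$ is a monomial of degree
$1,\dots,n-1$. Its component of degree zero is $\so(n)$, spanned by the
$F_{ab}=E_{ab}-E_{ba}$, and
\begin{equation}\label{E:JH}
J(X_f)=\pm\sum_{a<b}\partial_a\partial_bf\otimes F_{ab}.
\end{equation}
\end{itemize}
By \emph{Cartan type} we mean $W(n)$ with $n\geq3$, $S(n)$ and $\St(n)$ with
$n\geq4$, and $H(n)$ with $n\geq5$. The simple superalgebras with smaller $n$
are basic classical or strange. All the series except $\St(n)$ are
$\ZZ$-graded. For $\g=\St(n)$ and $j\geq0$ we put $\g_j=S(n)_j$.

\subsection{The category $\gm$}
Let $\gm$ be the category of $\g$-modules and even morphisms. The ideal
$\ideal_L$ generated by a module $L$ consists of the direct summands of the
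modules $L\otimes U$, where $U\in\gm$. We write $\pt_R$ and $\pt_L$ for the
partial supertraces over the right and the left factor of a tensor product. A
\emph{trace} on $\ideal_L$ is a family of linear maps
$\str'_M:\End_\g(M)\to\CC$, $M\in\ideal_L$, such that
$$\str'_{M'}(fg)=\str'_M(gf),\qquad
\str'_{M\otimes U}(k)=\str'_M(\pt_R(k))$$
for all morphisms $f:M\to M'$ and $g:M'\to M$ in $\ideal_L$, all $U\in\gm$ and
all $k\in\End_\g(M\otimes U)$. These are the properties established in
\cite[Theorem 1]{GP}.

\begin{defi}
A simple module $L$ is \emph{ambidextrous} if $\pt_L(f)=\pt_R(f)$ for all
$f\in\End_\g(L\otimes L)$.
\end{defi}

By \cite[\S3.3]{GKP1}, a simple module $L$ is ambidextrous if and only if
$\ideal_L$ has a non-zero trace, and this trace is then unique up to a scalar.
Both partial supertraces of $f$ are scalars, and both have supertrace
$\str(f)$. Hence $L$ is ambidextrous whenever $\sdim(L)\neq0$.

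\subsection{Tensor fields}
Let $\g$ be of Cartan type and let $V$ be a purely even simple $\g_0$-module.
If $\g_0=\sll(n)$, we extend $V$ to a $\gl(n)$-module with integral weights.
The module of \emph{tensor fields} is $T(V)=\Lambda\otimes V$, on which
$X\in\g$ acts by $X\otimes1+J(X)$. It is graded by the degree in $\Lambda$,
and we identify $V$ with $1\otimes V$.

Let $\det^c$ be the character $E_{ab}\mapsto c\,\delta_{ab}$, and put
$V^\vee=V^*\otimes\det^{-1}$. The Berezin integral is invariant on
$T(\det^{-1})$, so
\begin{equation}\label{E:dual}
T(V)^*\cong\Pi^nT(V^\vee).
\end{equation}

We compare $\St(n)$ with $S(n)$ as follows. If $N$ is a subspace of a
$\ZZ$-graded $W(n)$-module, let $N^\circ$ be the span of the lowest
homogeneous components of its elements. If $N$ is an $\St(n)$-submodule, then
$N^\circ$ is an $S(n)$-submodule with the same even and odd dimensions.

\begin{lem}\label{L:simple}
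Up to parity, every simple $\g$-module is a submodule of some $T(V)$. If
$\g\neq\St(n)$, then every non-zero submodule of $T(V)$ contains $V$.
\end{lem}
\begin{proof}
Evaluation at $\xi=0$ gives a map from $T(V)$ to the module coinduced from the
$\g_{\geq0}$-module $V$. It is injective, because a non-zero tensor field has a
derivative which does not vanish at $0$. By dimension it is an isomorphism.

Let $L$ be simple. Since $\g_{\geq1}=[\g_0,\g_{\geq1}]$ is a nilpotent ideal of
$\g_{\geq0}$, its even elements act nilpotently on $L$. So do its odd elements,
whose squares are even elements. By Engel's theorem $L\neq\g_{\geq1}L$. A
simple $\g_0$-quotient of $L/\g_{\geq1}L$ now gives the required embedding.

Finally, in the graded case a non-zero submodule contains a non-zero vector
killed by all the $\partial_i$, and such a vector lies in $V$.
\end{proof}

Let $\Sym^k$ be the space of polynomials of degree $k$ in the commuting
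variables $z_i=d\xi_i$, and let $\Harm^k$ be the subspace of harmonic
polynomials. We call $V$ \emph{degenerate} if, for some $k\geq0$,
\begin{itemize}
\item $\g=W(n)$ and $V$ is $\Sym^k$ or $(\Sym^k)^\vee$, or
\item $\g=S(n)$ or $\St(n)$, and $V$ is $\Sym^k$ or its dual as an
$\sll(n)$-module, or
\item $\g=H(n)$ and $V$ is $\Harm^k$.
\end{itemize}
The next two propositions belong to the known classification of simple modules
\cite{BL,Sh,Se1}. For completeness we prove the first in
Section~\ref{S:proof} and the second in the Appendix.

\begin{prop}\label{P:nondeg}
Let $\g$ be of Cartan type, other than $W(3)$ and $S(n)$ with $n$ odd. If $V$
is not degenerate, then $T(V)$ is simple.
\end{prop}

\begin{prop}\label{P:deg}
Let $n\geq4$, let $V$ be degenerate and let $L$ be a simple submodule of
$T(V)$.
\begin{enumerate}
\item If $n$ is even or $\g=W(n)$, then $\sdim(L)\neq0$.
\item If $n$ is odd, $\g=H(n)$ and $L$ is not trivial, then $L^*\cong\Pi L$.
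\end{enumerate}
\end{prop}

\section{Existence of traces}\label{S:traces}

We begin with an obstruction to the existence of a trace, together with a
necessary condition for there to be any obstruction. Let $L$ be a simple
module of any Lie superalgebra $\g$. The $\g$-module $A=\End_\CC(L)$ carries
the non-degenerate invariant form $(a,b)=\str(ab)$. We say that $L$ \emph{has
an odd form} if it has a non-zero odd invariant bilinear form, that is, if
$L^*\cong\Pi L$. Part (2) below is a variant of the criterion of
\cite[\S3]{GKP2} in terms of the direct summands of $L\otimes L^*$.

\begin{prop}\label{P:crit}
Let $L$ be a simple $\g$-module.
\begin{enumerate}
\item If $L$ has an odd form, then $L$ is not ambidextrous.
\item If $L$ is not ambidextrous, then $A$ has a submodule $N$ with $(N,N)=0$
and $\str(N)\neq0$. If $\g$ and $L$ are $\ZZ$-graded, then $N$ can be chosen
$\ZZ$-graded.
\end{enumerate}
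\end{prop}
\begin{proof}
The form identifies $\End_\CC(L\otimes L)=A\otimes A$ with $\End_\CC(A)$.
Hence it identifies $\End_\g(L\otimes L)$ with $\End_\g(A)$. If $f$
corresponds to $h$, and $h^*$ is the adjoint of $h$, then
$$h(1)=\pt_R(f),\qquad h^*(1)=\pt_L(f).$$

(1) Supertransposition, followed by an isomorphism $L^*\cong\Pi L$, gives
$h\in\End_\g(A)$ with $h(1)=1$ and $\str\circ h=-\str$. The second equation
says that $h^*(1)=-1$.

(2) Choose $f$ with $\pt_R(f)-\pt_L(f)=c\neq0$. In the graded case we may
replace $f$ by its component of degree zero, since scalars have degree zero.
The operator $k=h-h^*$ is skew-adjoint and $k(1)=c\cdot1$. Its generalized
eigenspaces for eigenvalues $s$ and $t$ are orthogonal unless $s+t=0$. Let $N$
be the generalized eigenspace for $-c$. Then $(N,N)=0$. Moreover $(N,1)\neq0$,
because the form is non-degenerate.
\end{proof}

\begin{theo}\label{T:all}
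For a simple Lie superalgebra $\g$ the following are equivalent.
\begin{enumerate}
\item For every simple $\g$-module $L$, the ideal $\ideal_L$ has a non-zero
trace.
\item No simple $\g$-module has an odd form.
\item $\g$ is a Lie algebra, or is basic classical, or is one of $W(n)$,
$S(n)$, $\St(n)$, $H(n)$ with $n$ even.
\end{enumerate}
\end{theo}

The substantial part of Theorem \ref{T:all} is contained in the following
statement, which we prove in Section \ref{S:proof}.

\begin{theo}\label{T:cartan}
Let $\g$ be of Cartan type, other than $W(3)$ and $S(n)$ with $n$ odd. A
simple $\g$-module is ambidextrous if and only if it has no odd form. More
explicitly, up to parity:
\begin{enumerate}
\item If $n$ is even, every simple module is ambidextrous.
\item If $\g=W(n)$ with $n$ odd, the simple modules which are not ambidextrous
are the $T(V)$ with $V\cong V^\vee$.
\item If $\g=H(n)$ with $n$ odd, the only ambidextrous simple module is the
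trivial one.
\end{enumerate}
\end{theo}

The simplest examples are the modules of densities $T_c=T(\det^c)$ over $W(n)$,
$n\geq3$. They are simple for $c\neq0,-1$. Indeed, $X\cdot1=c\tr J(X)$, so the
submodule generated by $1$ contains all monomials of degree less than $n$. The
quotient has dimension at most one, so the simple superalgebra $W(n)$ acts on
it by zero. Since $E_{11}$ acts on it by $1+c$, it vanishes.

For odd $n$, the half-densities $T_{-1/2}$ have the odd form $\int uv$. In this
case the map $h$ in the proof of Proposition \ref{P:crit}(1) is the formal
adjoint of differential operators, whose special role for half-densities is
familiar on ordinary manifolds (see \cite{LMT}).

\begin{proof}[Proof of Theorem \ref{T:all}]
Proposition \ref{P:crit} shows that (1) implies (2).

To see that (2) implies (3), we exhibit a simple module with an odd form for
each excluded superalgebra. For $P(n)$ take the standard module. For $Q(n)$
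take the adjoint module, with the odd trace form. For $W(n)$ with $n$ odd take
$T_{-1/2}$. For $H(n)\subset S(n)$ with $n$ odd take
$\{u\in\Lambda:\int u=0\}/\CC$, with the form $\int uv$. This module is simple
for both superalgebras, since it is the adjoint module of $H(n)$.

It remains to show that (3) implies (1). For a Lie algebra, simple modules have
non-zero superdimension. For Cartan type we apply Theorem \ref{T:cartan}(1).
For basic classical superalgebras we use three published results.
\begin{itemize}
\item Typical simple modules are ambidextrous \cite{GP},
\cite[\S4.8]{GKP2}.
\item Simple modules with integral weights of $\gl(m|n)$ and $\osp(m|2n)$ are
ambidextrous \cite{Se2,Ku}.
\item Atypical simple modules of $D(2,1;\alpha)$, $G(3)$ and $F(4)$ have
non-zero superdimension \cite{Ge,Ma}.
\end{itemize}
The second result covers all atypical modules of $\osp(m|2n)$ and, after a
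twist by a character, of $\gl(m|n)$. Finally, a simple module of $\sll(m|n)$ or
$\mathfrak{psl}(n|n)$ is $\ZZ$-graded, so it extends to the corresponding
general linear superalgebra. As in Proposition \ref{P:crit}, ambidexterity need
only be tested on endomorphisms of degree zero, and these commute with the
larger superalgebra.
\end{proof}

\section{Ideals}

For type I all typical modules generate the same ideal
\cite[Proposition 1.1]{GP}. For $\gl(m|n)$ and $\osp(m|2n)$ the ideals
generated by simple modules form a finite chain, indexed by the degree of
atypicality \cite{Se2,Ku}. Nothing of this kind holds for $W(n)$.

\begin{theo}
Let $\g=W(n)$ with $n\geq4$, and let $c,c'\notin\{0,-1\}$. Then
$T_{c'}\in\ideal_{T_c}$ if and only if $c'=c$ or $c'=-1-c$. The ideal
$\ideal_{T_c}$ has a non-zero trace, except when $n$ is odd and $c=-1/2$.
\end{theo}
\begin{proof}
The last sentence follows from Theorem \ref{T:cartan}. A module $M^*$ is a
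direct summand of $M^*\otimes M\otimes M^*$, so \eqref{E:dual} gives
$T_{-1-c}\in\ideal_{T_c}$.

For the converse, let $h=(c'+1)E_{22}-c'E_{33}$ and $x=\xi_1h\in W(n)$. Then
$[x,x]=0$. On a module of densities, $x$ acts as $h$ followed by
multiplication by $\xi_1$. So this module has zero $x$-homology exactly when
$h$ is invertible on it. The eigenvalues of $h$ on $T_c$ are
$$(c'+1)(c+i)-c'(c+j),\qquad i,j\in\{0,1\},$$
that is, $c$, $c+1$, $c-c'$ and $c+c'+1$. Thus $T_{c'}$ has non-zero
$x$-homology, while $T_c$ has none unless $c'\in\{c,-1-c\}$. By the K\"unneth
formula, if $T_c$ has zero $x$-homology then so has every module in
$\ideal_{T_c}$.
\end{proof}

\section{Proof of Theorem \ref{T:cartan}}\label{S:proof}

The proof has three steps. First we show that the failure of ambidexterity
forces a certain function of changes of coordinates to vanish. Next we evaluate
this function on changes of coordinates built from four of the variables.
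Finally we read off the highest weight from the result.

\subsection{Changes of coordinates}
In this subsection $\g$ is $W(n)$, $S(n)$ or $H(n)$. Let
$D=\partial_n\cdots\partial_1$, acting on $T(V)$. It sends
$\xi_1\cdots\xi_n\otimes v$ to $v$ and kills all components of lower degree.
For an operator $u$ on $T(V)$ put
$$\varphi(u)=Du|_V\in\End(V).$$

We allow coefficients in an auxiliary Grassmann algebra $R$. A \emph{change of
coordinates} is a product $g$ of operators $e^X$, where $X$ is an even element
of $R\otimes\g_{\geq1}$. Define
$$\Phi(g)=\tr_V\big(\varphi(g)\varphi(g^{-1})\big)\in R.$$

\begin{lem}\label{L:phi}
If $\varphi(u)\neq0$ for some $u\in R\otimes U(\g_{\geq1})$, then $T(V)$ is
simple. If moreover $\g=S(n)$ with $n$ even, then $T(V)$ is also simple over
$\St(n)$.
\end{lem}
\begin{proof}
We may assume that $u\in U(\g_{\geq1})$ is homogeneous of degree $n$. A
non-zero submodule contains $V$, hence $uV$, hence all of
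$\xi_1\cdots\xi_n\otimes V$. This space generates $T(V)$ under the
$\partial_i$. For the second statement, pass from a submodule $N$ to $N^\circ$.
\end{proof}

\begin{lem}\label{L:key}
Suppose that $T(V)$ is simple and not ambidextrous. Then $A=\End_\CC(T(V))$ has
a submodule $N$ with $(N,N)=0$, $\str(N)\neq0$ and $D\in N$. Moreover,
$\Phi(g)=0$ for every change of coordinates $g$.

If $T(V)$ is simple and not ambidextrous over $\St(n)$, then $\Phi(g)=0$ for
every change of coordinates $g$ of $S(n)$.
\end{lem}
\begin{proof}
Let $N$ be the graded submodule given by Proposition \ref{P:crit}. Choose
$a\in N$ of degree zero with $\str(a)\neq0$, and write
$$a=\sum_{|I|=|J|}\xi^I\partial^J\otimes a_{IJ},\qquad a_{IJ}\in\End(V).$$
Let $b$ be the coefficient with $I=J=\{1,\dots,n\}$. The supertrace of
$\xi^I\partial^J$ on $\Lambda$ is zero for every other pair $(I,J)$, so
$\str(a)=\pm\tr(b)$. On the other hand,
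$$\ad(\partial_n)\cdots\ad(\partial_1)\,a=\pm\,\partial_n\cdots\partial_1\otimes b.$$
The set of all $b'$ with $\partial_n\cdots\partial_1\otimes b'\in N$ is a
$\g_0$-submodule of $\End(V)$, and we have just seen that the trace does not
vanish on it. By complete reducibility and Schur's lemma it contains the
identity. Thus $D\in N$.

It follows that $gDg^{-1}\in R\otimes N$, and so $\str(DgDg^{-1})=0$. The
operator $DgDg^{-1}$ takes its values in $R\otimes V$, where it restricts to
$\varphi(g)\varphi(g^{-1})$. Hence $\Phi(g)=0$. This step used only $D\in N$
and $(N,N)=0$.

Now let $N$ be the $\St(n)$-submodule given by Proposition \ref{P:crit}. The
form has degree zero, so the $S(n)$-submodule $N^\circ$ satisfies
$(N^\circ,N^\circ)=0$. It suffices to show that $D\in N^\circ$. Choose an
$\sll(n)$-invariant $a\in N$ with $\str(a)\neq0$. The action of the centre of
$SL(n)$ shows that the components of $a$ have degree divisible by $n$. So its
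lowest component has degree $-n$ or $0$. In the first case this component is a
multiple of $D$ by Schur's lemma. In the second case $\str(N^\circ)\neq0$, and
the first paragraph applies to $N^\circ$.
\end{proof}

For $W(n)$ we need one more consequence of $D\in N$. If $V$ has highest weight
$(\lambda_1,\dots,\lambda_n)$, put
$$x_i=\lambda_i+\tfrac n2+1-i,\qquad p=x_1+\dots+x_n.$$
Passing from $V$ to $V^\vee$ replaces the set $\{x_i\}$ by $\{-x_i\}$.

\begin{lem}\label{L:atyp}
Let $\g=W(n)$. If $T(V)$ is simple and not ambidextrous, then $p=x_i$ for some
$i$. In particular all the $\lambda_i$ are real.
\end{lem}
\begin{proof}
Let $Y_i=\xi_i\sum_jE_{jj}$. These fields anticommute, and together with
$\g_{-1}\oplus\g_0$ they span a copy of $\sll(n|1)$. For this subalgebra, $V$
generates a quotient of a Kac module. The Kac module is simple when its
highest weight is typical \cite{K2}, which here means that
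$$\textstyle\sum_j\lambda_j-\lambda_i+i-1=p-x_i$$
is non-zero for all $i$.

Suppose that this is the case. Comparing dimensions, we see that $V$ generates
$T(V)$ under the $Y_i$. Let $N$ be as in Lemma \ref{L:key}, and consider
$$z=\ad(Y_1)\cdots\ad(Y_n)\,D\in N.$$
This operator commutes with $\g_0$ and with the $Y_i$. On $V$ it equals
$\pm DY_1\cdots Y_n$, which is a non-zero scalar. Hence $z$ is a non-zero scalar
on $T(V)$, so $1\in N$. Then $\str(N)=(N,1)=0$, a contradiction.

The last statement follows because the differences $\lambda_i-\lambda_j$ are
integers.
\end{proof}

The construction of $z$ is the usual way of producing central elements in
type~I (compare \cite{Go}). The same argument gives a short classical proof
that the typical modules of \cite{GP} are ambidextrous.

\subsection{The series $W$, $S$ and $\St$}
Let $n\geq4$, and put $\omega=\xi_1\xi_2\xi_3\xi_4$ and $y=\xi_5\cdots\xi_n$.
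For $i\neq j$ let
$$C_{ij}=C_{ji}=(E_{ii}+1)E_{jj}-E_{ji}E_{ij}\in U(\gl(n)).$$
This is the Capelli determinant of the copy of $\gl(2)$ with indices $i,j$, and
it commutes with that copy. For $i<j$ it acts on the highest weight vector of
$V$ by $(\lambda_i+1)\lambda_j$. Put also $M=E_{13}E_{24}-E_{14}E_{23}$.

If the weights of $V$ are real, we fix a Hermitian inner product on $V$ with
$E_{ab}^\dagger=E_{ba}$. Then $C_{ij}$ is Hermitian.

\begin{lem}\label{L:four}
Define a vector field $X$ and an operator $B$ on $V$ as follows. For $W(n)$,
$$X=\xi_1\xi_2E_{33}+\xi_3\xi_4E_{11},\qquad B=C_{13}.$$
For $S(n)$,
\begin{gather*}
X=\xi_1\xi_2(E_{33}-E_{44})+\xi_3\xi_4(E_{11}-E_{22}),\\
B=C_{13}+C_{24}-C_{14}-C_{23}+M+M^\dagger.
\end{gather*}
Then $X\in\g_2$ and $X^2v=2\,\omega\otimes Bv$ for all $v\in V$. If $V$ is not
degenerate, then $B\neq0$.
\end{lem}
\begin{proof}
For $c\in\{3,4\}$ and $a\in\{1,2\}$, let $X_c=\xi_1\xi_2E_{cc}$ and
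$X_a=\xi_3\xi_4E_{aa}$. Their Jacobians are
\begin{align*}
J(X_c)&=\xi_1\xi_2\otimes E_{cc}+\xi_2\xi_c\otimes E_{1c}-\xi_1\xi_c\otimes E_{2c},\\
J(X_a)&=\xi_3\xi_4\otimes E_{aa}+\xi_4\xi_a\otimes E_{3a}-\xi_3\xi_a\otimes E_{4a}.
\end{align*}
In particular $X_3-X_4$ and $X_1-X_2$ lie in $S(n)$. We have
$$X_iX_jv=\big(X_i(J(X_j))+J(X_i)J(X_j)\big)v.$$
For example,
$X_3X_1v=\omega\otimes(E_{11}+E_{33}E_{11}-E_{13}E_{31})v=\omega\otimes C_{13}v$.
In the same way one finds $X_i^2v=0$ and
\begin{gather*}
X_aX_cv=X_cX_av=\omega\otimes C_{ac}v,\\
X_3X_4v=X_4X_3v=-\omega\otimes Mv,\qquad
X_1X_2v=X_2X_1v=-\omega\otimes M^\dagger v.
\end{gather*}
This proves the formula for $X^2v$.

Suppose that $B=0$ on $V$. The annihilator of $V$ is stable under permutations
of the indices and is a sum of weight spaces.

For $W(n)$ we obtain $(\lambda_i+1)\lambda_j=0$ for all $i<j$. If
$\lambda_n=0$, this gives $\lambda=(k,0,\dots,0)$. If $\lambda_n\neq0$, it gives
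$\lambda=(-1,\dots,-1,-1-k)$. So $V$ is degenerate.

For $S(n)$, the part of $B$ of weight zero vanishes. Hence $C_{ij}+C_{kl}$
depends only on the set $\{i,j,k,l\}$. Applying this to $\{1,2,n-1,n\}$ and to
the highest weight vector gives
$$(\lambda_2-\lambda_{n-1})(\lambda_1-\lambda_n+1)=0,\qquad
(\lambda_1-\lambda_2)(\lambda_{n-1}-\lambda_n)=0.$$
Again $V$ is degenerate.
\end{proof}

We shall use changes of coordinates which move only $\xi_1,\dots,\xi_4$, with
$\xi_5,\dots,\xi_n$ as parameters. Their Jacobians involve only the $E_{ab}$
with $b\leq4$. Grade $V$ by the eigenvalues of $E_{55}+\dots+E_{nn}$. Then the
$E_{ab}$ with $a,b\leq4$ preserve the degree, and those with $b\leq4<a$ raise
it. So $\varphi(g)$ is block triangular. Its block diagonal part
$\varphi_0(g)$ is computed by discarding the terms with $a>4$, that is, by
treating $\xi_5,\dots,\xi_n$ as constants. Moreover,
$$\Phi(g)=\tr_V\big(\varphi_0(g)\varphi_0(g^{-1})\big).$$

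\subsubsection*{The case of even $n$}
Let $\theta=1$ if $n=4$, and $\theta=1+y/2$ otherwise. Take
$g=e^{\theta X}$. The coefficient of $y$ in $\theta^2$ is $1$, so
Lemma \ref{L:four} gives
\begin{equation}\label{E:even}
\varphi_0(g)=\varphi_0(g^{-1})=B,\qquad \Phi(g)=\tr_V(B^2).
\end{equation}

\subsubsection*{The case of $W(n)$ with $n$ odd}
Fix $i\leq4$ and an odd integer $j$ with $1\leq j\leq n-4$. Write
$y=y_1\cdots y_j$ as a product of monomials of odd degree. Let
$\epsilon,\epsilon_1,\dots,\epsilon_j$ be the generators of $R$, and put
$$a=\epsilon_1y_1+\dots+\epsilon_jy_j,\qquad
\theta=(1+\epsilon y/2)\,e^{-a/4},\qquad g=e^{aE_{ii}}e^{\theta X}.$$
Let $K_i$ be the operator $E_{ii}+\frac12$ on $V$. It commutes with $B$. The
field $E_{ii}$ acts by $K_i+\frac12$ on $\omega\otimes V$ and by $K_i-\frac12$
on $V$. Therefore the block diagonal part of the coefficient of $\omega$ in
$g^{\pm1}v$ is
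$$\theta^2e^{a/2}e^{\pm aK_i}Bv=(1+\epsilon y)\,e^{\pm aK_i}Bv.$$
Extracting the coefficient of $y$ gives
\begin{equation}\label{E:odd}
\varphi_0(g^{\pm1})=(\alpha\pm\beta K_i^j)B,\qquad
\Phi(g)=-2\alpha\beta\,\tr_V(B^2K_i^j).
\end{equation}
Here $\alpha$ and $\beta$ are, up to sign, the odd elements $\epsilon$ and
$\epsilon_1\cdots\epsilon_j$, so $\alpha\beta\neq0$.

The next lemma interprets the traces in \eqref{E:odd}. Let $h_l$ denote the
complete symmetric polynomial of degree $l$ in $x_1,\dots,x_n$.

\begin{lem}\label{L:moments}
Let $n\geq5$ be odd and let $B=C_{13}$. Suppose that $p=0$, that
$\tr_V(B^2)\neq0$, and that $\tr_V(B^2K_1^j)=0$ for all odd $j\leq n-4$. Then
$h_l=0$ for all odd $l\leq n-2$.
\end{lem}
\begin{proof}
Put $s(u)=2\sinh(u/2)$. Weyl's character formula reads
$$\tr_V\big(e^{u_1K_1+\dots+u_nK_n}\big)
=\det(e^{u_ix_j})\Big/\prod_{i<j}s(u_i-u_j).$$
Expand the numerator by the Cauchy--Binet and Jacobi--Trudi formulas. It is a
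non-zero constant times $\det(f_k(u_i))$, where $0\leq k\leq n-1$ and
$$f_k(u)=\sum_{l\geq0}h_l\,\frac{u^{l+k}}{(l+k)!}.$$
Let all but two of the variables tend to zero. Since $f_k$ vanishes to order
exactly $k$, we get
\begin{equation}\label{E:weyl}
s(u-v)\tr_V(e^{uK_1+vK_3})=c\,\big(F(u)G(v)-G(u)F(v)\big),
\end{equation}
where $c\neq0$, $F=f_{n-1}/s^{n-2}$ and $G=f_{n-2}/s^{n-2}$. (Determinantal
formulas of this kind are well known; see for instance \cite{GoP}.)

Decompose $V$ under the copy of $\gl(2)$ with indices $1,3$. A summand of
highest weight $(\mu_1,\mu_2)$ contributes
$e^{(\mu_1+1)u+\mu_2v}-e^{\mu_2u+(\mu_1+1)v}$ to the left side of
\eqref{E:weyl}, and $B$ acts on it by $(\mu_1+1)\mu_2$. So applying
$\partial_u^2\partial_v^2$ to \eqref{E:weyl} inserts $B^2$ into the trace. Now
set $v=0$. As $h_1=p=0$, we have $F''(0)=0$, and therefore
$$s(u)\tr_V(B^2e^{uK_1})=c\,G''(0)\,F''(u).$$

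By hypothesis the left side is non-zero and has no terms of even degree at most
$n-3$. Hence $G''(0)\neq0$. Since also $F(0)=0$, the series $F$ has no terms of
even degree at most $n-1$. The same is then true of
$$\Big(\frac{s(u)}{u}\Big)^{n-2}F(u)=\sum_{l\geq0}h_l\,\frac{u^{l+1}}{(l+n-1)!},$$
because $s(u)/u$ is even. This proves the lemma.
\end{proof}

\subsection{The series $H$}
Let $n\geq5$, and keep the notation $\omega$ and $y$. The Pfaffian
$$Q=F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}$$
is central in $U(\so(4))$. Up to a fixed non-zero constant, it acts on the
$\so(4)$-module of highest weight $(\mu_1,\mu_2)$ by $(\mu_1+1)\mu_2$.

\begin{lem}\label{L:H}
Let $\g=H(n)$ and suppose that $V$ is not degenerate. Then $\varphi(u)\neq0$
for some $u\in U(\g_{\geq1})$. If $n$ is even, then $\Phi(g)\neq0$ for some
change of coordinates $g$.
\end{lem}
\begin{proof}
The coefficients of $X_\omega(J(X_\omega))$ are multiples of $\omega$. They
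vanish because $X_\omega\in S(4)$. So \eqref{E:JH} gives
$$X_\omega^2v=J(X_\omega)^2v=2\,\omega\otimes Qv.$$
Let $f=\xi_a\xi_by$ with $a<b\leq4$. Then $X_f(\omega)$ has top degree and zero
integral, so it vanishes. The only term of $J(X_f)$ which survives
multiplication by $\omega$ is $\pm y\otimes F_{ab}$. Thus
\begin{equation}\label{E:H}
\varphi(X_fX_\omega^2)=\pm2F_{ab}Q.
\end{equation}

As $V$ is not degenerate, its highest weight has $\lambda_2\neq0$. The highest
weight vector generates a non-trivial simple $\so(4)$-module on which $Q$ is a
non-zero scalar. So \eqref{E:H} is non-zero for some $a$ and $b$, which we now
fix.

Let $n$ be even. Then $X_f$ and $X_\omega$ are even and have real coefficients.
Choose a Hermitian inner product on $V$ for which all the $F_{ij}$ are
skew-Hermitian. Define a sesquilinear form on $T(V)$ by
$$\langle u\otimes v,u'\otimes v'\rangle=\langle v,v'\rangle\int\overline u\,u',$$
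where the bar conjugates the coefficients of $u$. The fields $X_f$ and
$X_\omega$ preserve the Berezin integral, and their Jacobians are combinations
of the $F_{ij}$ with real even coefficients. So they act by skew operators.

Hence, for real $s$ and $t$, the operator $g=e^{sX_f}e^{tX_\omega}$ preserves
the form. It follows that $\varphi(g^{-1})=\varphi(g)^\dagger$ and
$$\Phi(g)=\tr_V\big(\varphi(g)\varphi(g)^\dagger\big).$$
By \eqref{E:H}, $\varphi(g)$ is a non-zero polynomial in $s$ and $t$. Thus
$\Phi(g)>0$ for some $s$ and $t$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{P:nondeg}]
By Lemma \ref{L:four} and Equations \eqref{E:even} and \eqref{E:odd}, or by
Lemma \ref{L:H}, the hypothesis of Lemma \ref{L:phi} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cartan}]
Let $L$ be simple. A change of parity does not affect $\ideal_L$, so by
Lemma \ref{L:simple} we may assume that $L\subset T(V)$. If $V$ is degenerate,
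the assertions follow from Propositions \ref{P:deg} and \ref{P:crit}(1). Here
we note that for $W(n)$ a degenerate $V$ is never isomorphic to $V^\vee$. From
now on let $V$ be non-degenerate, so that $L=T(V)$.

Suppose that $n$ is even and that $L$ is not ambidextrous. By
Lemma \ref{L:key}, $\Phi$ vanishes identically. For $H(n)$ this contradicts
Lemma \ref{L:H}. For the other series the weights of $V$ are real, by
Lemma \ref{L:atyp} in the case of $W(n)$. So $B$ is a non-zero Hermitian
operator and $\tr_V(B^2)>0$, which contradicts \eqref{E:even}. This proves (1).

Suppose that $n$ is odd and $\g=H(n)$. Every $\so(n)$-module is self-dual, so
$L$ has an odd form by \eqref{E:dual}. This proves (3).

Finally, suppose that $n$ is odd and $\g=W(n)$. If $V\cong V^\vee$, then $L$
has an odd form by \eqref{E:dual}, and so it is not ambidextrous.

Conversely, assume that $L$ is not ambidextrous. By Lemma \ref{L:atyp} the
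weights of $V$ are real, so $\tr_V(B^2)>0$. Lemma \ref{L:key} and
Equation \eqref{E:odd} give
$$\tr_V(B^2K_i^j)=0\qquad\text{for $i\leq4$ and odd $j\leq n-4$.}$$
The operator $B=C_{13}$ is invariant under permutations of the indices other
than $1$ and $3$. Hence these equations hold for all $i\leq n$. Take $j=1$ and
sum over $i$. Since $\sum_iK_i$ acts on $V$ by $p$, we find $p=0$.

Lemma \ref{L:moments} now shows that $h_l=0$ for odd $l\leq n-2$. Inverting the
series $\sum_lh_lt^l$, we see that the elementary symmetric polynomials in the
$x_i$ of odd degree at most $n-2$ vanish. So does the one of degree $n$,
because $x_i=p=0$ for some $i$ by Lemma \ref{L:atyp}. Therefore
$\prod_i(t-x_i)$ is an odd polynomial. This means that $\{x_i\}=\{-x_i\}$, that
is, $V\cong V^\vee$. This proves (2) and the theorem.
\end{proof}

\section*{Appendix}

Here we prove Proposition \ref{P:deg}. We shall use twice the following remark.
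If $\g$ is $W(n)$, $S(n)$ or $H(n)$, then a $\ZZ$-graded $\g$-module
concentrated in one degree is trivial, because its annihilator is an ideal
containing $\g_{-1}$.

\subsection*{Differential forms}
Let $\Omega^k=T(\Sym^k)$. The operator $d=\sum_iz_i\partial_i$ supercommutes
with $W(n)$. Let $Z^k\subset\Omega^k$ be its kernel. By exactness of the Koszul
complex, $Z^0=\CC$ and $\Omega^k/Z^k\cong\Pi Z^{k+1}$. Since
$\sdim(\Omega^k)=0$, it follows that $\sdim(Z^k)=1$ for all $k$.

Let $k\geq1$, and let $\g$ be $W(n)$ or $S(n)$. The component of $Z^k$ of
degree $j$ is the simple $\gl(n)$-module of highest weight $(k,1^j)$, for
$0\leq j\leq n-1$. These components are pairwise non-isomorphic over $\sll(n)$,
and the $\partial_i$ have no common kernel in positive degree. So a non-zero
submodule is the sum of the components of degree at most $r$, for some $r$.

The field $\xi_2\cdots\xi_n\partial_1\in S(n)$ does not kill $z_1^k$, and hence
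$r\geq n-2$. By the remark, $r=n-2$ is possible only if the top component is a
trivial $\g_0$-module, that is, only if $\g=S(n)$ and $k=1$. In that case, for
even $n$, the two composition factors have superdimensions $2$ and $-1$.

Passing from $N$ to $N^\circ$ shows that over $\St(n)$ the module $Z^k$ is
simple for $k\geq2$, and that a proper non-zero submodule of $Z^1$ would have
superdimension $2$ and codimension one.

Thus, for $W(n)$, and for $S(n)$ and $\St(n)$ with $n$ even, every composition
factor of $\Omega^k$ has non-zero superdimension. By \eqref{E:dual} the same
holds for $T((\Sym^k)^\vee)$. This proves Proposition \ref{P:deg} for these
three series.

\subsection*{Harmonic forms}
Let $\g=H(n)$, and let $L_k\subset T(\Harm^k)\subset\Omega^k$ be the simple
submodule. It is generated by $\Harm^k$, so it is graded, stable under $O(n)$
and contained in $Z^k$. The module $L_0$ is trivial, so assume $k\geq1$.

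For $0\leq j\leq n-2$, let $[k,1^j]$ be the simple $O(n)$-module of traceless
tensors of shape $(k,1^j)$. For other $j$, put $[k,1^j]=0$. We have
$[k,1^{n-2}]\cong\Harm^k\otimes\det$ (see \cite[Chapter V]{We}). We claim that
\begin{equation}\label{E:Lk}
L_k=\bigoplus_{j=0}^{n-2}[k,1^j],
\end{equation}
where the $j$-th summand has degree $j$.

First, the right side is a submodule. For $k=1$ it is the image under $d$ of
the kernel of $\int$. For $k\geq2$ it is $Z^k\cap T(\Harm^k)$. Indeed, a form
killed by $d$ and by $\sum_i\partial^2/\partial z_i^2$ is also killed by their
commutator $2\sum_i\partial_i\,\partial/\partial z_i$, so it is traceless, and
there are no non-zero traceless tensors of shape $(k,1^{n-1})$.

Next, if $f$ is a monomial of degree $n-1$, then $X_f\cdot\Harm^k\neq0$ by
\eqref{E:JH}. So $L_k$ contains the summand of degree $n-3$, and hence all the
lower ones. It contains the last summand by the remark. This proves
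\eqref{E:Lk}.

The lowest component of $L_k^*$ is isomorphic to $\Harm^k$ as an
$\so(n)$-module and has the parity of $n$. By Lemma \ref{L:simple}, a simple
module is determined by its $\g_{-1}$-invariants, so $L_k^*\cong\Pi^nL_k$. This
proves Proposition \ref{P:deg}(2).

Now let $n$ be even and put $s_k=\sdim(L_k)$. Equation \eqref{E:Lk} gives
$s_1=2$. For $0\leq j\leq n$ and $k\geq2$, the Pieri rule for $O(n)$ (see
\cite{Ok}) gives
\begin{align*}
\Lambda^j\otimes\Harm^1&=\Lambda^{j+1}\oplus[2,1^{j-1}]\oplus\Lambda^{j-1},\\
\Lambda^j\otimes\Harm^k&=[k,1^j]\oplus[k+1,1^{j-1}]\oplus[k-1,1^{j-1}]
\oplus[k,1^{j-2}].
\end{align*}
Taking alternating sums of dimensions over $j$, we get $s_2=2$ and
$s_{k+1}=2s_k-s_{k-1}$. Hence $s_k=2$ for all $k\geq1$, which completes the
proof of Proposition \ref{P:deg}.

\begin{thebibliography}{GKP2}

\bibitem[BL]{BL} J. Bernstein, D. Leites, \emph{Irreducible representations of
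finite-dimensional Lie superalgebras of type $W$}, Selecta Math. Soviet.
\textbf{3} (1983/84), 63--68.

\bibitem[GKP1]{GKP1} N. Geer, J. Kujawa, B. Patureau-Mirand, \emph{Generalized
trace and modified dimension functions on ribbon categories}, Selecta Math.
\textbf{17} (2011), 453--504.

\bibitem[GKP2]{GKP2} N. Geer, J. Kujawa, B. Patureau-Mirand, \emph{Ambidextrous
objects and trace functions for nonsemisimple categories}, Proc. Amer. Math.
Soc. \textbf{141} (2013), 2963--2978.

\bibitem[GP]{GP} N. Geer, B. Patureau-Mirand, \emph{An invariant supertrace for
the category of representations of Lie superalgebras}, Pacific J. Math.
\textbf{238} (2008), 331--348.

\bibitem[GPT]{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified
quantum dimensions and re-normalized link invariants}, Compos. Math.
\textbf{145} (2009), 196--212.

\bibitem[Ge]{Ge} J. Germoni, \emph{Indecomposable representations of
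$\osp(3,2)$, $D(2,1;\alpha)$ and $G(3)$}, Bol. Acad. Nac. Cienc. (C\'ordoba)
\textbf{65} (2000), 147--163.

\bibitem[Go]{Go} M. Gorelik, \emph{On the ghost centre of Lie superalgebras},
Ann. Inst. Fourier \textbf{50} (2000), 1745--1764.

\bibitem[GoP]{GoP} V. Gorin, G. Panova, \emph{Asymptotics of symmetric
polynomials with applications to statistical mechanics and representation
theory}, Ann. Probab. \textbf{43} (2015), 3052--3132.

\bibitem[K1]{K1} V. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26}
(1977), 8--96.

\bibitem[K2]{K2} V. Kac, \emph{Representations of classical Lie superalgebras},
Lecture Notes in Math. \textbf{676}, Springer, 1978, 597--626.

\bibitem[Ku]{Ku} J. Kujawa, \emph{The generalized Kac--Wakimoto conjecture and
support varieties for the Lie superalgebra $\osp(m|2n)$}, Proc. Sympos. Pure
Math. \textbf{86}, Amer. Math. Soc., 2012, 201--215.

\bibitem[LMT]{LMT} P. Lecomte, P. Mathonet, E. Tousset, \emph{Comparison of some
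modules of the Lie algebra of vector fields}, Indag. Math. \textbf{7} (1996),
461--471.

\bibitem[Ma]{Ma} L. Martirosyan, \emph{The representation theory of the
exceptional Lie superalgebras $F(4)$ and $G(3)$}, J. Algebra \textbf{419}
(2014), 167--222.

\bibitem[Ok]{Ok} S. Okada, \emph{Pieri rules for classical groups and
equinumeration between generalized oscillating tableaux and semistandard
tableaux}, Electron. J. Combin. \textbf{23} (2016), no.~4.

\bibitem[Se1]{Se1} V. Serganova, \emph{On representations of Cartan type Lie
superalgebras}, Amer. Math. Soc. Transl. Ser. 2 \textbf{213} (2005), 223--239.

\bibitem[Se2]{Se2} V. Serganova, \emph{On the superdimension of an irreducible
representation of a basic classical Lie superalgebra}, Lecture Notes in Math.
\textbf{2027}, Springer, 2011, 253--273.

\bibitem[Sh]{Sh} A. Shapovalov, \emph{Finite-dimensional irreducible
representations of Hamiltonian Lie superalgebras}, Mat. Sb. \textbf{107(149)}
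(1978), 259--274.

\bibitem[We]{We} H. Weyl, \emph{The classical groups}, Princeton University
Press, 1939.

\end{thebibliography}
\end{document}
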